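\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\ub}{\underline{u}}
\newcommand{\Hb}{\underline{H}}
\newcommand{\Lb}{\underline{L}}
\newcommand{\chib}{\underline{\chi}}
\newcommand{\chih}{\hat{\chi}}
\newcommand{\chibh}{\hat{\underline{\chi}}}
\newcommand{\etab}{\underline{\eta}}
\newcommand{\omb}{\underline{\omega}}
\newcommand{\betab}{\underline{\beta}}
\newcommand{\nub}{\underline{\nu}}
\newcommand{\sigmac}{\check{\sigma}}
\newcommand{\trch}{\mathrm{tr}\chi}
\newcommand{\trchb}{\mathrm{tr}\underline{\chi}}
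\newcommand{\dv}{\operatorname{div}}
\newcommand{\hot}{\widehat{\otimes}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\dA}{\mathrm{dA}}
\newcommand{\go}{\mathring{\gamma}}
\newcommand{\nabo}{\mathring{\nabla}}
\newcommand{\M}{\mathcal M}
\newcommand{\A}{\mathcal A}
\newcommand{\W}{\mathcal W}
\newcommand{\Wb}{\underline{\mathcal W}}
\newcommand{\HH}{\mathcal H}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\pfstep}[1]{\par\smallskip\noindent\emph{#1.}}

\begin{document}

\title[High-frequency limits and null dust: a short proof]
{High-frequency limits of vacuum spacetimes and null dust:\\ a short proof of the Luk--Rodnianski theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Take a sequence of vacuum spacetimes in double null coordinates, without symmetry, whose initial shears have three angular derivatives under control but are only bounded in $L^2$ along the null generators. Luk and Rodnianski proved that a subsequence converges to a solution of the Einstein--null dust system with two measure-valued dusts. We give a short proof of their theorem, higher order equations included, starting from the same local existence result. A subsequence is chosen only once, for the metric. The dust is then read off from the Raychaudhuri equation, and all the equations without dust pass to the limit together, by a statement whose proof rests on one integration by parts.
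\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The subject of this paper is the main theorem of Luk and Rodnianski \cite[Theorem~4.1]{LR}, which identifies weak limits of angularly regular vacuum spacetimes as null dust solutions. The contents can be summarized as follows.
\begin{enumerate}
\item We prove \textbf{all five assertions} of that theorem. These include the angular regularity of the limit, the renormalized Bianchi equations and the auxiliary equations.
\item The \textbf{starting point is the same} as in \cite{LR}, namely the earlier local existence theorem of \cite{LR2}. From there, the original argument takes about forty propositions and lemmas. The present one takes eight, and relies on no lemma of \cite{LR}.
\item The proof gives slightly more: \textbf{uniform convergence of the metrics forces everything else to converge}, with no further subsequence. A $C^3$ convergence hypothesis made in \cite{LR} is also removed.
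\end{enumerate}

\subsection{The problem}
Let $g_n$ be vacuum metrics which converge uniformly and weakly in $W^{1,2}$. The Ricci tensor is quadratic in first derivatives, so the limit need not be vacuum. Burnett \cite{Burnett} conjectured that, under suitable high-frequency bounds, the matter which appears is always massless Vlasov matter. Null dust is the case in which only finitely many directions of propagation occur at each point.

\subsection{Main result}
Here is an informal statement. The precise one is Theorem~\ref{thm:main}.

\begin{theorem}[Luk--Rodnianski \cite{LR}]
A sequence of characteristic vacuum data obeying the bounds of \cite{LR2} uniformly gives rise to solutions on a common double null domain. Along a subsequence, these converge uniformly and weakly in $W^{1,2}$ to a weak solution of the Einstein equations coupled to two measure-valued null dusts.
\end{theorem}

The paper \cite{LR} also contains a uniqueness theorem and an approximation theorem for dust data, which it combines with this result to construct null shells. Those separate theorems are not treated here.

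\subsection{Related works}
\subsubsection{Burnett's conjecture}
The effective matter produced by short gravitational waves was found by Isaacson \cite{Isaacson} and Choquet-Bruhat \cite{CB}. Versions of Burnett's conjecture are known in $\mathbb U(1)$ symmetry \cite{HL.U1,GT} and in generalized wave coordinates \cite{HL.wave}. Mondino, Ryborz and S\"amann \cite{MRS} obtain the strong energy condition for smooth limits from $C^0$ convergence and uniform global hyperbolicity. For surveys, see \cite{HL.survey,Touati}. We know of no earlier proof of Theorem~\ref{thm:main} other than the one in \cite{LR}.

\subsubsection{Compensated compactness}
Our Lemma~\ref{lem:product} is a case of the div--curl lemma of Murat \cite{Murat} and Tartar \cite{Tartar}, and its proof by means of a potential is classical. Le Floch and LeFloch \cite{LL1,LL2} use the div--curl lemma for weak limits of $\mathbb T^2$-symmetric spacetimes, where they also find a measure-valued stress tensor. Direct arguments of this kind for null forms are explained in \cite[Section~1.1]{HL.survey}.

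\subsection{Brief discussion of the proof}
\subsubsection{The metric determines the dust}
\begin{example}[Plane waves \cite{Burnett}]
The metric $-2\,\ud u\,\ud\ub+H^2(e^{G}\ud x^2+e^{-G}\ud y^2)$, with $G$ and $H$ functions of $\ub$, is vacuum exactly when $H(G')^2=-4H''$. If $H_n\to H$ uniformly, then the energy densities $H_n(G_n')^2$ converge to $-4H''$ as distributions, however $G_n'$ oscillates or concentrates.
\end{example}
Without symmetry, the Raychaudhuri equation has the same effect on each null hypersurface. So the dust does not have to be found by compactness. Neither do the limits of the Ricci coefficients, since these are derivatives of the metric. To see that they converge on \emph{every} null hypersurface, we place them in a Hilbert space on which restriction to such a hypersurface is bounded. These observations replace the successive extractions of \cite[Sections~5--6]{LR}, with their diagonal arguments, the Aubin--Lions lemma and a compactness theorem for families of measures.

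\subsubsection{The other equations}
Outside the two Raychaudhuri equations, each monomial has at most one factor that is rough in $\ub$ and at most one that is rough in $u$. We show once that every such monomial is weakly continuous (Proposition~\ref{prop:closure}). The reason is that the $\ub$-primitive of the first factor converges strongly, while the second factor can absorb a $\ub$-derivative. This replaces the frequency decomposition of \cite[Appendix~B]{LR} and the separate treatment of the equations in \cite[Section~7]{LR}.

\subsubsection{What is kept from the original proof}
The formulation and the underlying structural observations are due to Luk and Rodnianski. They saw that the null structure equations bound the transversal derivatives, that $\eta,\etab,\trch,\trchb$ converge strongly, and that $\chih\otimes\chibh$ has no defect. We also follow them in propagating the dust by subtracting two energy identities. These facts are all proved below.

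\subsection{Outline of the paper}
\textbf{Section~\ref{sec:prelim}} contains the definitions, \textbf{Section~\ref{sec:existence}} the existence theorem, and \textbf{Section~\ref{sec:main}} the main statement. The proof occupies \textbf{Sections~\ref{sec:compact}--\ref{sec:equations}}. The elementary bounds that it needs are derived in \textbf{Appendix~\ref{app}}.

\section{Geometric preliminaries}\label{sec:prelim}

\subsection{Double null coordinates and Ricci coefficients}
Let $S=\mathbb S^2$ and $\M=[0,u_*]\times[0,\ub_*]\times S$. The level sets of $u$ and $\ub$ are $H_u$ and $\Hb_{\ub}$, and $S_{u,\ub}=H_u\cap\Hb_{\ub}$. Unless stated otherwise, a tensor field is a family of tensor fields on $S$ with parameters $(u,\ub)$. We consider $C^0\cap W^{1,2}$ metrics
\begin{equation}\label{eq:metric}
g=-2\Omega^2(\ud u\otimes\ud\ub+\ud\ub\otimes\ud u)+\gamma_{AB}(\ud\theta^A-b^A\ud u)\otimes(\ud\theta^B-b^B\ud u),
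\end{equation}
with $\Omega>0$ and $\gamma$ Riemannian. The connection, Gauss curvature and area form of $\gamma$ are $\nabla$, $K$ and $\dA_\gamma$. The symbol $*$ stands for any linear combination of products contracted with $\gamma$, $\gamma^{-1}$ and $\dA_\gamma$.

Put $L=\partial_{\ub}$, $\Lb=\partial_u+b$, $e_4=\Omega^{-1}L$ and $e_3=\Omega^{-1}\Lb$. On tensors, $L$ and $\Lb$ act as the Lie derivatives $\partial_{\ub}$ and $\partial_u+\mathcal L_b$. The Ricci coefficients are determined by
\begin{equation}\label{eq:Ricci}
\begin{gathered}
L\gamma=2\Omega\chi,\qquad \Lb\gamma=2\Omega\chib,\qquad L\log\Omega=-2\Omega\omega,\qquad \Lb\log\Omega=-2\Omega\omb,\\
\eta+\etab=2\nabla\log\Omega,\qquad Lb=-2\Omega^2(\eta-\etab)^\sharp .
\end{gathered}
\end{equation}
The traceless parts of $\chi,\chib$ are $\chih,\chibh$. We use the abbreviations
\[
\psi\in\{\eta,\etab\},\qquad \psi_H\in\{\trch,\chih,\omega\},\qquad \psi_{\Hb}\in\{\trchb,\chibh,\omb\}.
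\]
The \textbf{conjugate} of a statement is obtained by exchanging $3$ with $4$, and underlined symbols with their plain counterparts. We shall use the following two formulas and their conjugates. The projected covariant derivative along $e_4$ is
\begin{equation}\label{eq:nab4}
(\nabla_4\phi)_{A_1\dots A_r}=\Omega^{-1}(L\phi)_{A_1\dots A_r}-\sum_i\chi^B{}_{A_i}\phi_{A_1\dots B\dots A_r},
\end{equation}
with the opposite sign for upper indices. For functions,
\begin{equation}\label{eq:area}
\partial_{\ub}\int_{S_{u,\ub}}f\,\dA_\gamma=\int_{S_{u,\ub}}(Lf+\Omega\,\trch\,f)\,\dA_\gamma .
\end{equation}

\subsection{Function spaces and angular regularity}
Fix a smooth metric $\go$ on $S$ with connection $\nabo$, and let $\Gamma=\nabla-\nabo$ be the difference tensor. The spaces $L^p$ and $W^{k,p}$ are those of $(S,\go)$, while $W^{k,2}_\gamma$ is defined with $\gamma$ and $\nabla$. Mixed norms are read from the right, so that $\|f\|_{L^2_{\ub}L^\infty_uL^p}^2=\int\sup_u\|f\|_{L^p}^2\,\ud\ub$. Let $\mathcal N(g)$ be the sum of
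\begin{equation}\label{eq:N}
\begin{split}
&\|\eta\|_{L^\infty_uL^\infty_{\ub}W^{2,2}_\gamma}+\|\trch\|_{L^\infty_uL^\infty_{\ub}W^{3,2}_\gamma}+\|(\chih,\omega)\|_{L^2_{\ub}L^\infty_uW^{2,2}_\gamma}\\
&\qquad+\|(\chih,\omega,\eta,\etab)\|_{L^\infty_uL^2_{\ub}W^{3,2}_\gamma}+\|K\|_{L^\infty_uL^2_{\ub}W^{2,2}_\gamma}
\end{split}
\end{equation}
and its conjugate.

\begin{definition}\label{def:reg}
The metric \eqref{eq:metric} is \textbf{angularly regular} if $\mathcal N(g)<\infty$ and
\begin{enumerate}
\item $\gamma,b,\log\Omega\in C^0_uC^0_{\ub}W^{2,4}\cap L^\infty_uL^\infty_{\ub}W^{3,2}$, and $\gamma$ is uniformly equivalent to $\go$;
\item $K\in C^0_uC^0_{\ub}L^4$ and $\eta,\etab\in C^0_uC^0_{\ub}W^{1,4}$;
\item $\psi_H\in C^0_uL^2_{\ub}W^{2,2}$ and $\sup_u\|\trch\|_{BV(H_u)}<\infty$, and the conjugates hold.
\end{enumerate}
\end{definition}

This covers all the conditions of \cite[Section~2.6]{LR}. Indeed, (1) controls the areas, area densities and isoperimetric constants of the spheres. The $BV$ norm used there is weighted by $\dA_\gamma$ and measures $\nabla\trch$ in $L^1_{\ub}L^\infty$. It is finite because the density of $\dA_\gamma$ is Lipschitz and $W^{3,2}\subset C^1$.

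\begin{definition}\label{def:dust}
A family $\{\nu_u\}$ of non-negative Radon measures on $(0,\ub_*)\times S\subset H_u$ is \textbf{angularly regular} if it is weak-* continuous in $u$ and, uniformly in $u$,
\begin{equation}\label{eq:dustreg}
\begin{gathered}
\Big|\int\varphi\,\ud\nu_u\Big|\lesssim\|\varphi\|_{L^\infty_{\ub}L^1},\qquad
\Big|\int\dv X\,\ud\nu_u\Big|\lesssim\|X\|_{L^\infty_{\ub}L^1},\\
\Big|\int\dv\dv T\,\ud\nu_u\Big|\lesssim\|T\|_{L^\infty_{\ub}L^{4/3}}.
\end{gathered}
\end{equation}
The first bound, for $\varphi\in C^0(H_u)$, extends the integral to $C^0_{\ub}L^1$. The other two are required for all vector fields $X$ and $2$-tensors $T$ with $\dv X,\dv T,\dv\dv T\in C^0_{\ub}L^1$. For a family $\{\nub_{\ub}\}$ take the conjugate definition.
\end{definition}

Weak-* convergence always refers to compactly supported continuous test functions.

\subsection{Null structure equations}
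A smooth vacuum metric satisfies the following equations and their conjugates \cite{Chr}. Here $\hot$ denotes twice the symmetric traceless part.
\begin{align}
\nabla_4\trch&=-\tfrac12(\trch)^2-2\omega\,\trch-|\chih|^2,\label{eq:Ray}\\
\nabla_4\eta&=\dv\chih-\tfrac12\nabla\trch-\tfrac12\chih\cdot(\eta-\etab)-\tfrac34\trch\,(\eta-\etab),\label{eq:eta}\\
\nabla_4\trchb&=(2\omega-\trch)\trchb-2K+2\dv\etab+2|\etab|^2,\label{eq:trchb}\\
\nabla_4\chibh&=(2\omega-\tfrac12\trch)\chibh-\tfrac12\trchb\,\chih+\nabla\hot\etab+\etab\hot\etab,\label{eq:chibh}\\
\nabla_4\omb&=2\omega\omb+\tfrac14\chih\cdot\chibh-\tfrac18\trch\,\trchb-\tfrac12K-\eta\cdot\etab+\tfrac12|\eta|^2.\label{eq:omb}
\end{align}

We write the Raychaudhuri equation \eqref{eq:Ray} and its angular derivative in a common form. Set
\[
E=\Omega^2|\chih|^2,\qquad \tau=\Omega^{-1}\trch .
\]
To a $C^1$ function $\varphi$, respectively a $C^1$ vector field $X$, associate the triple $(U,V,\Theta)$ given by
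\begin{align}
U&=\varphi\,\Omega\,\trch, & V&=\Omega^2\trch\,\big(e_4\varphi+\tfrac12\varphi\,\trch-4\varphi\omega\big), & \Theta&=-\varphi;\label{eq:triple0}\\
U&=\Omega^2X\tau, & V&=\Omega^2\big([L,X]\tau-4\Omega\omega X\tau-(\trch)^2X\log\Omega\big), & \Theta&=\dv X+2X\log\Omega.\label{eq:triple1}
\end{align}
In both cases a smooth vacuum metric satisfies
\begin{equation}\label{eq:balance.vac}
\partial_{\ub}\int_{S_{u,\ub}}U\,\dA_\gamma=\int_{S_{u,\ub}}(V+\Theta E)\,\dA_\gamma .
\end{equation}
For \eqref{eq:triple0} this follows from \eqref{eq:area} and \eqref{eq:Ray}. For \eqref{eq:triple1}, apply $X$ to \eqref{eq:Ray} in the form $L\tau=-\frac12(\trch)^2-|\chih|^2$. Then use \eqref{eq:area} and $\Omega X\tau=X\trch-\trch\,X\log\Omega$, and integrate $\Omega^2X|\chih|^2$ by parts on $S$.

\subsection{Weak formulation of the Einstein--null dust system}
An equation $\nabla_4\phi=F$ holds in the \textbf{integrated sense} if, for all $C^1$ tensor fields $\varphi$, all $u$ and all $\ub_1<\ub_2$,
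\begin{equation}\label{eq:integrated}
\Big[\int_{S_{u,\ub}}\langle\varphi,\phi\rangle\,\Omega\,\dA_\gamma\Big]_{\ub_1}^{\ub_2}
=\int_{\ub_1}^{\ub_2}\!\!\int_{S_{u,\ub}}\big(\langle\varphi,F+(\trch-2\omega)\phi\rangle+\langle\nabla_4\varphi,\phi\rangle\big)\,\Omega^2\,\dA_\gamma\,\ud\ub .
\end{equation}
It holds in the \textbf{weak integrated sense} if \eqref{eq:integrated} holds after integration over $u\in[0,u_*]$. For $\nabla_3$ take the conjugates. For a function $f$ on $H_u$, the traces $f^\pm$ are its essential one-sided limits in $\ub$, taken in $L^1(S)$.

\begin{definition}\label{def:solution}
An \textbf{angularly regular weak solution to the Einstein--null dust system} consists of angularly regular $g$, $\{\nu_u\}$ and $\{\nub_{\ub}\}$ for which the following statements and their conjugates hold.
\begin{enumerate}
\item Equation \eqref{eq:eta} holds in the integrated sense, and \eqref{eq:trchb}--\eqref{eq:omb} hold in the weak integrated sense.
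\item For all triples \eqref{eq:triple0}, all $u$ and all $0\le\ub_1<\ub_2\le\ub_*$,
\begin{equation}\label{eq:balance}
\int_{S_{u,\ub_2}}\!\!U^-\dA_\gamma-\int_{S_{u,\ub_1}}\!\!U^+\dA_\gamma
=\int_{\ub_1}^{\ub_2}\!\!\int_{S_{u,\ub}}(V+\Theta E)\,\dA_\gamma\,\ud\ub+\int_{(\ub_1,\ub_2)\times S}\Theta\,\ud\nu_u .
\end{equation}
\item For all $\varphi\in C^1_c([0,u_*]\times(0,\ub_*)\times S)$ and all $u_1<u_2$,
\begin{equation}\label{eq:transport}
\int\varphi\,\ud\nu_{u_2}-\int\varphi\,\ud\nu_{u_1}=\int_{u_1}^{u_2}\!\!\int\Lb\varphi\,\ud\nu_u\,\ud u .
\end{equation}
\end{enumerate}
\end{definition}

\subsection{Renormalized Bianchi equations and auxiliary equations}
Define
\[
\beta=-\dv\chih+\tfrac12\nabla\trch-\tfrac12(\eta-\etab)\cdot(\chi-\trch\,\gamma),\qquad
\sigmac=\operatorname{curl}\eta,\qquad \mu=K-\dv\eta .
\]
Their conjugates are $-\betab$, $-\sigmac$ and $\underline\mu$. Smooth vacuum metrics satisfy the \textbf{renormalized Bianchi equations}
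\begin{align}
\nabla_4K+\dv\beta,\quad\nabla_4\sigmac+\dv{}^*\beta&=\chi*(K+\nabla\psi+\psi*\psi)+\nabla\chi*\psi,\label{eq:B1}\\
\nabla_4\betab-\nabla K-{}^*\nabla\sigmac&=\psi*(K+\nabla\psi)+\psi_H*(\nabla\chib+\psi*\chib)+\nabla\chi*\chib,\label{eq:B2}
\end{align}
and their conjugates \cite{Luk,DL}. Commuting \eqref{eq:eta} and \eqref{eq:Ricci} with $\nabla$, and using \eqref{eq:B1}, gives the \textbf{auxiliary equations}
\begin{gather}
\nabla_4\mu=\chi*(K+\nabla\psi+\psi*\psi)+\nabla\chi*\psi,\label{eq:mu}\\
\begin{gathered}
\nabla_4\nabla\gamma=0,\qquad\nabla_4\nabla\log\Omega=-2\nabla\omega+\psi_H*\psi,\\
\nabla_4\nabla b=\Omega*(\nabla\psi+\psi*\psi)+\chi*(\nabla b+\psi*b)+\nabla\chi*b.
\end{gathered}\label{eq:aux}
\end{gather}
These are the equations of \cite[Sections~2.11--2.12]{LR}. Each stands for one definite identity valid for all smooth vacuum metrics. The constants hidden in $*$ play no role below.

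\begin{remark}
The 2020 version of \cite{LR} has a few misprints in these formulas. For instance, it omits the last term of $V$ in \eqref{eq:triple1} and the term $-2\nabla\omega$ in \eqref{eq:aux}, and it reverses the boundary terms in \eqref{eq:integrated}. We use the forms that smooth vacuum metrics satisfy.
\end{remark}

\section{The existence theorem}\label{sec:existence}

A smooth characteristic data set on $H_0=\{0\}\times[0,\underline I]\times S$ and $\Hb_0=[0,I]\times\{0\}\times S$ consists of metric components and Ricci coefficients, with $b=0$ on $\Hb_0$. On each hypersurface they satisfy those of the relations \eqref{eq:Ricci} and of the null structure equations that involve only tangential derivatives. The data have \textbf{size at most $D$} if, on every initial sphere,
\[
\Big\|\Big(\gamma,\log\frac{\det\gamma}{\det\go}\Big)\Big\|_{W^{3,2}}+\|\log\Omega\|_{L^\infty}+\|(\eta,\etab,\trch,\trchb)\|_{W^{3,2}_\gamma}+\|K\|_{W^{2,2}_\gamma}\le D,
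\]
and if $\|(\chih,\omega)\|_{L^2_{\ub}W^{3,2}_\gamma}\le D$ on $H_0$ and $\|(\chibh,\omb)\|_{L^2_uW^{3,2}_\gamma}\le D$ on $\Hb_0$. These are the hypotheses of \cite{LR}. (The bound on $\log\Omega$ is explicit in Section~1.2.1 there and tacit in Section~3.)

\begin{theorem}[Luk--Rodnianski {\cite[Theorems~3 and~4]{LR2}}]\label{thm:existence}
There are $\epsilon,C>0$, depending only on $D$ and $I$, with the following property. If $u_*\le I$ and $\ub_*\le\min\{\epsilon,\underline I\}$, then smooth data of size at most $D$ are attained by a unique smooth vacuum metric \eqref{eq:metric} on $\M$, and $\mathcal N(g)\le C$.
\end{theorem}

In \cite{LR2} this is phrased in local coordinates and with $\Omega$ normalized to $1$ on the initial hypersurfaces. We use it in the form in which its authors quote it in \cite[Theorem~3.2 and Appendix~A, Step~1]{LR}; see also \cite[Theorem~2.2]{HL.survey}. Only the bound on $\mathcal N(g)$ and the initial bounds for $\gamma,b,\Omega$ enter the rest of the paper.

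Introduce the Hilbert space
\[
\HH=\{f:\ f,\ \partial_uf\in L^2_uL^2_{\ub}W^{2,2}\}.
\]
The fundamental theorem of calculus in $u$ gives continuous embeddings
\begin{equation}\label{eq:embed}
\HH\subset L^2_{\ub}C^0_uW^{2,2}\subset C^0_uL^2_{\ub}W^{2,2}.
\end{equation}

\begin{proposition}\label{prop:bounds}
After decreasing $\epsilon$, the solutions of Theorem~\ref{thm:existence} obey the following, with constants depending only on $D$ and $I$.
\begin{enumerate}
\item $\gamma,\gamma^{-1},b,\log\Omega$ are bounded in $L^\infty_uL^\infty_{\ub}W^{3,2}$. The norms $W^{k,2}_\gamma$ and $W^{k,2}$ are equivalent for $k\le3$.
\item For $f\in\{\gamma,b,\log\Omega,\eta,\etab\}$, the norms $\|\partial_{\ub}f\|_{L^\infty_uL^2_{\ub}W^{2,2}}$ and $\|\partial_uf\|_{L^\infty_{\ub}L^2_uW^{2,2}}$ are bounded.
\item $\|\psi_H\|_{\HH}$ and $\sup_u\|\trch\|_{W^{1,1}(H_u)}$ are bounded, and so are their conjugates.
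\end{enumerate}
\end{proposition}
The proof is in Appendix~\ref{app}.

\section{Main result}\label{sec:main}

\begin{theorem}\label{thm:main}
Take a sequence of smooth characteristic data sets of size at most $D$. There is $\epsilon>0$, independent of $n$, such that the following hold when $u_*\le I$ and $\ub_*\le\epsilon$.
\begin{enumerate}
\item The data are attained by smooth vacuum metrics $g_n$ of the form \eqref{eq:metric} on $\M$.
\item Some subsequence converges uniformly. Let $g_{n_k}$ be \textbf{any} such subsequence. Its limit $g$ has the form \eqref{eq:metric}. The first derivatives of the components of $g_{n_k}$, and its Ricci coefficients, converge weakly in $L^2(\M)$ to those of $g$.
\item Along the same subsequence, for every $u$ and every $\ub$, the weak-* limits
\begin{align*}
\ud\nu_u&=\lim_{k\to\infty}\Omega_{n_k}^2|\chih_{n_k}|^2_{\gamma_{n_k}}\dA_{\gamma_{n_k}}\ud\ub-\Omega^2|\chih|_\gamma^2\,\dA_\gamma\,\ud\ub,\\
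\ud\nub_{\ub}&=\lim_{k\to\infty}\Omega_{n_k}^2|\chibh_{n_k}|^2_{\gamma_{n_k}}\dA_{\gamma_{n_k}}\ud u-\Omega^2|\chibh|_\gamma^2\,\dA_\gamma\,\ud u
\end{align*}
exist. Together with $g$ they form an angularly regular weak solution to the Einstein--null dust system.
\item The limit satisfies \eqref{eq:B1} in the integrated sense and \eqref{eq:B2} in the weak integrated sense, and likewise their conjugates.
\item The limit satisfies \eqref{eq:mu}, its conjugate, and \eqref{eq:aux} in the integrated sense. It also satisfies \eqref{eq:balance} and its conjugate for all triples \eqref{eq:triple1}.
\end{enumerate}
\end{theorem}

This is \cite[Theorem~4.1]{LR}, without the assumption that $\gamma_n|_{S_{0,0}}$ converges in $C^3$ and without a further subsequence in (3). We also record the tensorial form of the equations. For spacetime vector fields $X,Y$ let
\[
Q(X,Y)=(\mathbf D_\alpha X^\alpha)(\mathbf D_\beta Y^\beta)-\mathbf D_\alpha X^\beta\,\mathbf D_\beta Y^\alpha,
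\]
where $\mathbf D$ is the connection of $g$. If $g$ is smooth and $X,Y$ are compactly supported in the interior, then $Q(X,Y)$ and $\mathrm{Ric}(X,Y)$ have the same integral.

\begin{corollary}\label{cor}
Put $\ud m=2\Omega^2\ud\nu_u\,\ud u$ and $\ud\underline m=2\Omega^2\ud\nub_{\ub}\,\ud\ub$. For smooth $X,Y,\varphi$ supported in the interior of $\M$,
\begin{gather*}
\int Q(X,Y)\,\mathrm{dVol}_g=\int(X\ub)(Y\ub)\,\ud m+\int(Xu)(Yu)\,\ud\underline m,\\
\int g^{-1}(\ud\ub,\ud\varphi)\,\ud m=\int g^{-1}(\ud u,\ud\varphi)\,\ud\underline m=0.
\end{gather*}
The limit is vacuum if and only if $\nu_0=0$ and $\nub_0=0$.
\end{corollary}

\section{General compactness facts}\label{sec:compact}

We use three standard facts. First, a sequence which is bounded in a Hilbert space of functions, and converges as distributions, converges weakly in that space. Second, bounds in our mixed norms pass to weak $L^2$ limits, because the corresponding balls are convex and closed in $L^2$. Third, $W^{k+1,2}\subset W^{k,p}$ is compact on $S$ for $p<\infty$, and this gives Ehrling's inequality
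\begin{equation}\label{eq:Ehrling}
\|f\|_{W^{k,p}}\le\delta\|f\|_{W^{k+1,2}}+C_\delta\|f\|_{L^1}\qquad(\delta>0).
\end{equation}
The only compensated compactness that we need is the following.

\begin{lemma}\label{lem:product}
Let $f_n\wto f$ and $h_n\wto h$ in $L^2(\M)$. Suppose that $\partial_uf_n$, $\nabo f_n$ and $\partial_{\ub}h_n$ are bounded in $L^2(\M)$. Then $f_nh_n\to fh$ as distributions in the interior of $\M$.
\end{lemma}
\begin{proof}
The primitives $F_n=\int_0^{\ub}(f_n-f)\,\ud\ub'$ are bounded in $W^{1,2}(\M)$ and tend weakly to zero. By Rellich's theorem they tend to zero in $L^2(\M)$. Hence, for a test function $\varphi$,
\[
\int\varphi\,(f_nh_n-fh)=-\int F_n\,\partial_{\ub}(\varphi h_n)+\int\varphi f\,(h_n-h)\longrightarrow0.\qedhere
\]
\end{proof}

\section{Existence of the limiting spacetime}\label{sec:limit}

Let $g_n$ be the solutions given by Theorem~\ref{thm:existence}. From here on, quantities without a subscript belong to the limit. The bounds of Proposition~\ref{prop:bounds} are symmetric in $u$ and $\ub$, so \textbf{each argument below also proves the conjugate statement}.

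\subsection{The limit metric}

\begin{proposition}\label{prop:limit}
The sequence $g_n$ has a uniformly convergent subsequence. Along any such subsequence (not relabeled), the limit $g$ is an angularly regular metric \eqref{eq:metric}, and for all $p<\infty$:
\begin{enumerate}
\item $(\gamma_n,b_n,\log\Omega_n)\to(\gamma,b,\log\Omega)$ in $C^0_uC^0_{\ub}W^{2,p}$ and weakly in $W^{1,2}(\M)$;
\item $(\eta_n,\etab_n)\to(\eta,\etab)$ in $C^0_uC^0_{\ub}W^{1,p}$;
\item $(\psi_H)_n\wto\psi_H$ in $\HH$, and in $L^2_{\ub}W^{2,2}$ on every $H_u$.
\end{enumerate}
\end{proposition}
\begin{proof}
By Proposition~\ref{prop:bounds}(2), the quantities in (1) and (2) are uniformly $\frac12$-H\"older in $(u,\ub)$ with values in $W^{2,2}$. They are bounded in $W^{3,2}$ and $W^{2,2}$ respectively. By \eqref{eq:Ehrling} and the Arzel\`a--Ascoli theorem, they are precompact in the stated spaces of continuous functions. In particular there is a uniformly convergent subsequence. Fix any one.

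The metric components are bounded in $W^{1,2}(\M)$, so (1) follows. By \eqref{eq:Ricci}, each Ricci coefficient is linear in the first derivatives of $(\gamma,b,\Omega)$, with coefficients depending continuously on $(\gamma,b,\Omega)$. Hence the Ricci coefficients of $g_n$ converge weakly in $L^2(\M)$ to those of $g$. Precompactness now gives (2). The bound in $\HH$ and \eqref{eq:embed} give (3).

The continuity requirements of Definition~\ref{def:reg} follow from (1), (2) and \eqref{eq:embed}. The other requirements are bounds that hold uniformly for $g_n$, and they pass to the weak limit. By (3), the bounds for $\psi_H$ do so on every $H_u$; in particular the $W^{1,1}(H_u)$ bound for $\trch_n$ becomes a $BV(H_u)$ bound.
\end{proof}

\textbf{No other subsequence will be taken.} Note that $\gamma_n^{\pm1}$, $\dA_{\gamma_n}$, $\Omega_n^{\pm1}$, $b_n$ and their first angular derivatives converge uniformly. Such factors do not affect any limit below.

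\subsection{Weakly continuous expressions}

\begin{definition}
Let $\A$ be the class of expressions formed by sums, products and contractions from
\[
\gamma^{\pm1},\quad\dA_\gamma,\quad\Omega^{\pm1},\quad\Gamma,\quad K,\quad b,\quad\nabla b,\quad\psi,\quad\nabla\psi
\]
and fixed continuous tensor fields. Let $\W$ consist of the sums of terms $a$, $a*\psi_H$ and $a*\nabla\psi_H$ with $a\in\A$, and let $\Wb$ be the conjugate class. Let $\W\Wb$ consist of the sums of terms $w*\underline w$ with $w\in\W$ and $\underline w\in\Wb$. It contains both $\W$ and $\Wb$.
\end{definition}

Since $\Gamma\in\A$, we may replace $\nabla$ by $\nabo$ in this definition.

\begin{proposition}\label{prop:closure}
The following hold.
\begin{enumerate}
\item If $a\in\A$, then $a_n\to a$ in $C^0_uC^0_{\ub}L^p$ for all $p<\infty$.
\item If $w\in\W$, then $w_n\wto w$ in $L^2(H_u)$ for every $u$.
\item If $q\in\W\Wb$, then $q_n\wto q$ in $L^2(\M)$.
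\item $(\trch_n,\nabla\trch_n)\to(\trch,\nabla\trch)$ strongly in $L^2(H_u)$ for every $u$, and in $L^2(\M)$.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) This holds for the generators by Proposition~\ref{prop:limit}, and for their products by H\"older's inequality.

(2) By \eqref{eq:embed} and Sobolev embedding on $S$, every $w\in\W$ has $w_n$ bounded in $L^2_{\ub}C^0_uL^p$ for all $p<\infty$. In particular $w_n$ is bounded in $L^2(H_u)$. A term $a*\nabo^i\psi_H$ with $i\le1$ is the product of a strongly and a weakly convergent factor in $L^2(H_u)$. It therefore converges as a distribution, and so weakly.

(3) The bound just noted and its conjugate show that $q_n$ is bounded in $L^2(\M)$, because
\[
\|w*\underline w\|_{L^2(\M)}\lesssim\|w\|_{L^2_{\ub}L^\infty_uL^4}\,\|\underline w\|_{L^2_uL^\infty_{\ub}L^4}.
\]
Let $i,j\le1$. By Proposition~\ref{prop:bounds}(3), Lemma~\ref{lem:product} applies with $f_n$ a component of $\nabo^i(\psi_H)_n$ and $h_n$ a component of $\nabo^j(\psi_{\Hb})_n$. (Components are taken along fixed smooth vector fields on $S$.) Thus $\nabo^i\psi_H\otimes\nabo^j\psi_{\Hb}$ converges weakly in $L^2(\M)$. A further factor $a\in\A$ is handled as in (2).

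(4) The sequence $\trch_n$ is bounded in $W^{1,1}(H_u)$ and has the weak limit $\trch$. By Rellich's theorem it converges in $L^1(H_u)$. It is also bounded in $L^\infty_{\ub}W^{3,2}$, so by \eqref{eq:Ehrling} it converges in $L^2_{\ub}W^{1,2}$. Dominated convergence in $u$ gives the last claim.
\end{proof}

\section{The equations in the limit and the proof of Theorem~\ref{thm:main}}\label{sec:equations}

\subsection{The equations without dust}

\begin{proposition}\label{prop:nodust}
The metric $g$ satisfies \eqref{eq:eta}, \eqref{eq:B1}, \eqref{eq:mu} and \eqref{eq:aux} in the integrated sense. It satisfies \eqref{eq:trchb}--\eqref{eq:omb} and \eqref{eq:B2} in the weak integrated sense.
\end{proposition}
\begin{proof}
Write each equation as $\nabla_4\phi=F$, and set aside the terms $\dv\beta$, $\dv{}^*\beta$, $\nabla K$ and ${}^*\nabla\sigmac$. Inspection shows that
\[
\phi\in\A,\ F\in\W\quad\text{in the first group},\qquad\phi\in\Wb,\ F\in\W\Wb\quad\text{in the second}.
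\]
Each $g_n$ satisfies \eqref{eq:integrated}, and $\nabla_4\varphi\in\W$ by \eqref{eq:nab4}. In the first group, the boundary integrand of \eqref{eq:integrated} thus lies in $\A$ and the bulk integrand in $\W$. Both sides converge for every $u$, by Proposition~\ref{prop:closure}(1) and (2). In the second group the two integrands lie in $\Wb$ and $\W\Wb$. After integration in $u$ both sides converge, by the conjugate of (2) and by (3).

The terms set aside are uniformly convergent multiples of $\nabla f$, where $f\in\{\beta,K,\sigmac\}\subset\W$. Each $f_n$ is bounded in $L^\infty_uL^2_{\ub}W^{1,2}$. Hence $\nabo f_n\wto\nabo f$ in every $L^2(H_u)$ and in $L^2(\M)$. As $\nabla f-\nabo f\in\W$, these terms converge too.
\end{proof}

\subsection{The Raychaudhuri equation and the null dust}

\begin{proposition}\label{prop:dust}
For every $u$, the limit $\nu_u$ in Theorem~\ref{thm:main}(3) exists and is non-negative, with mass bounded uniformly in $u$. Equation \eqref{eq:balance} holds for both triples \eqref{eq:triple0} and \eqref{eq:triple1}.
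\end{proposition}
\begin{proof}
Fix $u$. For both triples, $U\in\W$, and $V$ is a sum of products of $\trch$ or $\nabla\trch$ with elements of $\W$. Proposition~\ref{prop:closure}(2) and (4) therefore give
\begin{equation}\label{eq:UV}
U_n\wto U\ \text{ and }\ V_n\wto V\ \text{ in }L^1(H_u),\qquad\text{while}\quad\Theta_n\to\Theta\ \text{ uniformly}.
\end{equation}

\pfstep{Step 1: The measure} Let $\varphi\in C^1_c((0,\ub_*)\times S)$. Integrating \eqref{eq:balance.vac} for the triple \eqref{eq:triple0},
\[
\int_{H_u}\varphi E_n\,\dA_{\gamma_n}\ud\ub=\int_{H_u}V_n\,\dA_{\gamma_n}\ud\ub\longrightarrow\int_{H_u}V\,\dA_\gamma\,\ud\ub .
\]
The measures $E_n\dA_{\gamma_n}\ud\ub$ have uniformly bounded mass, so they converge weak-*. This proves that $\nu_u$ exists. If $\varphi\ge0$, the left-hand side equals $\int\varphi\,\Omega^2|\chih_n|^2_\gamma\,\dA_\gamma\ud\ub+o(1)$, and $\chih_n\wto\chih$ in $L^2(H_u)$. Weak lower semicontinuity gives $\nu_u\ge0$.

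\pfstep{Step 2: The equation} Take either triple. Test \eqref{eq:balance.vac} against a function in $C^\infty_c(0,\ub_*)$, and pass to the limit by \eqref{eq:UV} and Step~1. We find that the distributional derivative of $\alpha(\ub)=\int_{S_{u,\ub}}U\,\dA_\gamma$ is the finite measure
\[
J\longmapsto\int_{J\times S}(V+\Theta E)\,\dA_\gamma\,\ud\ub+\int_{J\times S}\Theta\,\ud\nu_u\qquad(J\subset(0,\ub_*)).
\]
Its value on $(\ub_1,\ub_2)$ is $\alpha(\ub_2-)-\alpha(\ub_1+)$. This is \eqref{eq:balance}, provided that the traces $U^\pm$ exist.

Since $\trch\in BV(H_u)$, for $s<t$ outside a null set we have
\[
\|\trch(u,t)-\trch(u,s)\|_{L^1}\le|\partial_{\ub}\trch|\big((s,t)\times S\big).
\]
So $\trch$ has essential one-sided limits in $L^1(S)$. By \eqref{eq:Ehrling} and the $W^{3,2}$ bound, these are also limits in $W^{1,2}(S)$. Finally, $U$ is linear in $(\trch,\nabla\trch)$ with continuous coefficients, so $U^\pm$ exist.
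\end{proof}

\subsection{Propagation and regularity of the null dust}

\begin{proposition}\label{prop:transport}
The measures $\nu_u$ satisfy \eqref{eq:transport}.
\end{proposition}
\begin{proof}
The conjugate of \eqref{eq:chibh} has the form $\partial_u\chih=q$ with $q\in\W\Wb$. Both sides converge weakly in $L^2(\M)$, so $g$ satisfies it almost everywhere. Contract it with $2\Omega^3\chih$ and use $\Lb\log\Omega=-2\Omega\omb$. The terms containing $\omb$ cancel, leaving
\[
\Lb E+\Omega\,\trchb\,E=P,\qquad P:=2\Omega^3\chih\cdot(\nabla\hot\eta+\eta\hot\eta)-\trch\,\big(\Omega^3\chih\cdot\chibh\big).
\]
By the conjugate of \eqref{eq:area},
\begin{equation}\label{eq:energy}
\Big[\int_{H_u}\varphi E\,\dA_\gamma\,\ud\ub\Big]_{u_1}^{u_2}=\int_{u_1}^{u_2}\!\!\int_{H_u}(E\,\Lb\varphi+\varphi P)\,\dA_\gamma\,\ud\ub\,\ud u .
\end{equation}
This computation is valid for $g$ as well as for $g_n$. Indeed, for almost every $\ub$ the map $u\mapsto(\gamma,\Omega,\chih)$ is absolutely continuous with values in the algebra $W^{2,2}$, so the Leibniz rule applies.

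Subtract \eqref{eq:energy} for $g$ from \eqref{eq:energy} for $g_n$ and let $n\to\infty$. By Proposition~\ref{prop:closure}(3) and (4), $P_n\wto P$ in $L^1(\M)$, so these terms cancel in the limit. Since $\Lb_n\varphi\to\Lb\varphi$ uniformly, the definition of $\nu_u$ and dominated convergence in $u$ turn the remaining terms into \eqref{eq:transport}.
\end{proof}

\begin{proposition}\label{prop:dustreg}
The family $\{\nu_u\}$ is angularly regular.
\end{proposition}
\begin{proof}
Weak-* continuity follows from \eqref{eq:transport} and the uniform mass bound. For \eqref{eq:dustreg}, note that $\nu_u$ is the weak-* limit of $\rho_n\,\dA_\gamma\,\ud\ub$, where
\[
\rho_n=E_n\,\frac{\dA_{\gamma_n}}{\dA_\gamma}-E .
\]
Because $W^{3,2}$ is an algebra, $\rho_n$ is bounded in $L^1_{\ub}W^{3,2}\subset L^1_{\ub}W^{2,4}\subset L^1_{\ub}C^1$, uniformly in $u$. Integrating by parts on $S$ zero, one or two times, we see that these measures satisfy \eqref{eq:dustreg} uniformly.

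By the first bound and density, they converge to $\nu_u$ on each $\varphi\in C^0_{\ub}L^1$ that vanishes near $\ub=0$ and $\ub=\ub_*$. So $\nu_u$ satisfies \eqref{eq:dustreg} when the test fields are multiplied by a cutoff $\zeta(\ub)\in C_c((0,\ub_*);[0,1])$. As $\zeta\uparrow1$, we have $\int\zeta\varphi\,\ud\nu_u\to\int\varphi\,\ud\nu_u$ for $\varphi\in C^0(H_u)$, and then by density for $\varphi\in C^0_{\ub}L^1$. This removes the cutoff.
\end{proof}

\subsection{Proofs of Theorem~\ref{thm:main} and Corollary~\ref{cor}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part (1) is Theorem~\ref{thm:existence}, and part (2) is contained in Proposition~\ref{prop:limit}. In part (3), the measures exist by Proposition~\ref{prop:dust}, and angular regularity holds by Propositions~\ref{prop:limit} and~\ref{prop:dustreg}. The three conditions of Definition~\ref{def:solution} follow from Propositions~\ref{prop:nodust}, \ref{prop:dust} and~\ref{prop:transport} respectively. Parts (4) and (5) are contained in Propositions~\ref{prop:nodust} and~\ref{prop:dust}.
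\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
Write $X=x^3e_3+x^4e_4+X'$ with $X'$ tangent to $S$, so that $x^4=\Omega X\ub$ and $x^3=\Omega Xu$. Do the same for $Y$. Both sides of the first identity are continuous in $X,Y\in C^0\cap W^{1,2}$. We may therefore assume instead that these components are smooth and compactly supported. Define $X_n,Y_n$ by the same components in the null frame of $g_n$.

In the null frame, $\mathbf D_4X^\alpha$ and $\mathbf D_AX^3$ lie in $\W$, while $\mathbf D_3X^\alpha$ and $\mathbf D_AX^4$ lie in $\Wb$. Moreover $\mathbf D_AX^B=\nabla_AX'^B+x^4\chi_A{}^B+x^3\chib_A{}^B$. The terms of $Q$ with $\alpha=\beta$ cancel, and so
\[
Q(X,Y)=-x^4y^4|\chih|^2-x^3y^3|\chibh|^2+q+\trch\,w+\trchb\,\underline w
\]
with $q\in\W\Wb$, $w\in\W$ and $\underline w\in\Wb$. Also $\mathrm{dVol}_g=2\Omega^2\dA_\gamma\,\ud u\,\ud\ub$. Passing to the limit in $\int Q_n(X_n,Y_n)\,\mathrm{dVol}_{g_n}=0$, by Propositions~\ref{prop:closure} and~\ref{prop:dust}, gives the first identity.

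The second line follows from \eqref{eq:transport}, since $g^{-1}(\ud\ub,\ud\varphi)=-\frac12\Omega^{-2}\Lb\varphi$. Finally, \eqref{eq:transport} with $\varphi=\varphi(\ub)$ shows that the mass of $\nu_u$ does not depend on $u$. This and its conjugate give the last assertion.
\end{proof}

\appendix
\section{Proof of Proposition~\ref{prop:bounds}}\label{app}

\pfstep{Step 1: Pointwise bounds} On $\Hb_0$, the data bounds make $\gamma$ uniformly equivalent to $\go$. Fix $u$, and suppose that $\frac12\gamma(u,0)\le\gamma\le2\gamma(u,0)$ and $|\log\Omega|\le D+1$ for $\ub\in[0,\ub']$. Apply the scalar Sobolev inequalities of $(S,\go)$ to $|\phi|_\gamma$ and $|\nabla\phi|_\gamma$, using $|\nabla|\phi||\le|\nabla\phi|$. This gives, for all tensors $\phi$,
\begin{equation}\label{eq:Sobolev}
\|\phi\|_{L^4}\lesssim\|\phi\|_{W^{1,2}_\gamma},\qquad\|\phi\|_{L^\infty}\lesssim\|\phi\|_{W^{2,2}_\gamma}.
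\end{equation}
Hence $\int_0^{\ub'}\|(\Omega\chi,\Omega\omega)\|_{L^\infty}\,\ud\ub\lesssim\epsilon^{1/2}\mathcal N(g)$. For small $\epsilon$, \eqref{eq:Ricci} then improves both assumptions. By continuity they hold on all of $\M$, and so does \eqref{eq:Sobolev}.

\pfstep{Step 2: Proof of (1)} By \eqref{eq:Sobolev} and $2\nabla\log\Omega=\eta+\etab$, the space $W^{3,2}_\gamma$ is an algebra in which $\log\Omega$ and $\Omega$ are bounded. The variation formula for a Levi-Civita connection reads $\partial_{\ub}\Gamma=\gamma^{-1}*\nabla(\Omega\chi)$. Thus
\begin{equation}\label{eq:Gamma}
\|\partial_{\ub}\Gamma\|_{L^\infty_uL^2_{\ub}W^{2,2}_\gamma}\lesssim1,\qquad\text{and}\qquad\|\Gamma\|_{W^{2,2}}\lesssim1\ \text{ on }\Hb_0 .
\end{equation}
Integrating in $\ub$ and using \eqref{eq:Sobolev}, we bound $\Gamma$ in $L^\infty$.

The difference $\nabla^k\phi-\nabo^k\phi$ is a sum of terms $\nabo^{i_1}\Gamma*\dots*\nabo^{i_m}\Gamma*\nabo^j\phi$ with $m\ge1$ and $m+i_1+\dots+i_m+j=k$. Suppose that $\Gamma$ is bounded in $L^\infty\cap W^{k-1,2}$. Then the $L^2$ norm of this difference is controlled by $\|\phi\|_{L^2}$ if $k=1$, by $\|\phi\|_{W^{1,2}}+\|\phi\|_{L^\infty}$ if $k=2$, and by $\|\phi\|_{W^{2,2}}$ if $k=3$. It follows that $W^{k,2}_\gamma$ and $W^{k,2}$ are equivalent. If $k\le2$, integrating \eqref{eq:Gamma} then bounds $\Gamma$ in $W^{k,2}$. Taking $k=1,2,3$ in turn proves the equivalence of norms.

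This bounds $\log\Omega$ and the parallel tensors $\gamma^{\pm1}$ in $W^{3,2}$. It also bounds
\begin{equation}\label{eq:b}
b=-2\int_0^{\ub}\Omega^2(\eta-\etab)^\sharp\,\ud\ub'
\end{equation}
in $W^{3,2}$. In particular,
\begin{equation}\label{eq:Lie}
\|\Lb f-\partial_uf\|_{W^{2,2}}=\|\mathcal L_bf\|_{W^{2,2}}\lesssim\|f\|_{W^{3,2}}.
\end{equation}

\pfstep{Step 3: Proof of (2)} By \eqref{eq:Ricci}, $L\gamma$ and $L\log\Omega$ are bounded in $L^\infty_uL^2_{\ub}W^{3,2}$. By \eqref{eq:nab4} and \eqref{eq:eta}, $L\eta$ is bounded in $L^\infty_uL^2_{\ub}W^{2,2}$, and hence so is $L\etab=2\nabla L\log\Omega-L\eta$. The conjugate argument bounds the $\Lb$ derivatives of these four quantities. All four are bounded in $L^\infty_{\ub}L^2_uW^{3,2}$, so \eqref{eq:Lie} allows us to replace $\Lb$ by $\partial_u$. Both bounds for $b$ now follow by differentiating \eqref{eq:b} and using Minkowski's inequality.

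\pfstep{Step 4: Proof of (3)} The conjugates of \eqref{eq:nab4} and \eqref{eq:trchb}--\eqref{eq:omb} give
\[
\partial_u\psi_H=-\mathcal L_b\psi_H+\Omega*\big(\nabla\psi+K+\psi*\psi+\psi_H*\psi_{\Hb}\big).
\]
In $L^2_uL^2_{\ub}W^{2,2}$, the last product is controlled by $\|\psi_H\|_{L^2_{\ub}L^\infty_uW^{2,2}}\|\psi_{\Hb}\|_{L^2_uL^\infty_{\ub}W^{2,2}}$. The other terms are controlled directly by \eqref{eq:N} and \eqref{eq:Lie}. So $\psi_H$ is bounded in $\HH$. Finally, \eqref{eq:Ray} bounds $\partial_{\ub}\trch$ in $L^1(H_u)$, and \eqref{eq:N} bounds $\trch$ and $\nabla\trch$. The conjugate bounds are proved in the same way, except that \eqref{eq:Lie} is then needed for $\partial_u\trchb$ and not for $\partial_{\ub}\psi_{\Hb}$.\qed

\begin{thebibliography}{99}

\bibitem{Burnett} G.~A. Burnett, The high-frequency limit in general relativity, \emph{J. Math. Phys.} 30 (1989), 90--96.

\bibitem{CB} Y.~Choquet-Bruhat, Construction de solutions radiatives approch\'ees des \'equations d'Einstein, \emph{Comm. Math. Phys.} 12 (1969), 16--35.

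\bibitem{Chr} D.~Christodoulou, \emph{The formation of black holes in general relativity}, EMS, Z\"urich, 2009.

\bibitem{DL} M.~Dafermos and J.~Luk, The interior of dynamical vacuum black holes I: The $C^0$-stability of the Kerr Cauchy horizon, arXiv:1710.01722.

\bibitem{GT} A.~Guerra and R.~Teixeira da Costa, Oscillations in wave map systems and homogenization of the Einstein equations in symmetry, arXiv:2107.00942.

\bibitem{HL.U1} C.~Huneau and J.~Luk, Trilinear compensated compactness and Burnett's conjecture in general relativity, arXiv:1907.10743.

\bibitem{HL.wave} C.~Huneau and J.~Luk, Burnett's conjecture in generalized wave coordinates, arXiv:2403.03470.

\bibitem{HL.survey} C.~Huneau and J.~Luk, High-frequency solutions to the Einstein equations, arXiv:2404.07659.

\bibitem{Isaacson} R.~A. Isaacson, Gravitational radiation in the limit of high frequency I, II, \emph{Phys. Rev.} 166 (1968), 1263--1280.

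\bibitem{LL1} B.~Le Floch and P.~G. LeFloch, Compensated compactness and corrector stress tensor for the Einstein equations in $\mathbb T^2$ symmetry, arXiv:1912.12981.

\bibitem{LL2} B.~Le Floch and P.~G. LeFloch, Stability and instability of torus-symmetric Einstein spacetimes with square-integrable connection, arXiv:2605.31585.

\bibitem{Luk} J.~Luk, Weak null singularities in general relativity, \emph{J. Amer. Math. Soc.} 31 (2018), 1--63.

\bibitem{LR2} J.~Luk and I.~Rodnianski, Nonlinear interaction of impulsive gravitational waves for the vacuum Einstein equations, \emph{Camb. J. Math.} 5 (2017), 435--570.

\bibitem{LR} J.~Luk and I.~Rodnianski, High-frequency limits and null dust shell solutions in general relativity, arXiv:2009.08968 (2020).

\bibitem{MRS} A.~Mondino, V.~Ryborz and C.~S\"amann, Stability of synthetic timelike Ricci bounds under $C^0$-limits and applications to impulsive gravitational waves, arXiv:2605.03172.

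\bibitem{Murat} F.~Murat, Compacit\'e par compensation, \emph{Ann. Scuola Norm. Sup. Pisa Cl. Sci.} (4) 5 (1978), 489--507.

\bibitem{Tartar} L.~Tartar, Compensated compactness and applications to partial differential equations, in \emph{Nonlinear analysis and mechanics: Heriot-Watt Symposium, Vol.~IV}, Pitman, 1979, 136--212.

\bibitem{Touati} A.~Touati, Burnett's conjecture in general relativity, \emph{C. R. M\'ecanique} 353 (2025), 455--476.

\end{thebibliography}

\end{document}
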